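# A short proof of Lotay's classification of ruled Lagrangians in the 6-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lotay proved that a Lagrangian submanifold of the nearly Kähler $S^6$ ruled by great circles is either the Hopf lift of a holomorphic curve or, locally, a tube over a pseudoholomorphic curve defined by holomorphic data. We derive this theorem from one complex $3\times3$ determinant. The proof uses no moving frames, no prolongation and no earlier classification theorem.

## 1. The theorem

Let $\times$ be the cross product on $\mathbb R^7=\operatorname{Im}\mathbb O$, and let $\varphi(p,q,r)=\langle p\times q,r\rangle$ be the associated 3-form. For a unit vector $u$, the map $v\mapsto u\times v$ is an orthogonal complex structure on $u^\perp=T_uS^6$. We write it as $v\mapsto iv$ when $u$ is understood. Inner products and orthogonality are always real.

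A 3-dimensional submanifold $L\subset S^6$ is *Lagrangian* if the 2-form $\omega_x=\varphi(x,\cdot,\cdot)$ vanishes on it. It is *linearly full* if it lies in no linear hyperplane.

A *ruled patch* of $L$ is an embedding
$$x:D\times I\to L,\qquad x(s,t)=\cos t\,a(s)+\sin t\,b(s),\tag{1}$$
where $D$ is a disc, $a$ and $b$ are orthonormal, and $I$ is an open interval or the whole circle. We call $L$ *ruled* if ruled patches cover a dense subset. This includes Lotay's case, where $L$ is smoothly *fibred* by oriented great circles. In that case $L$ is covered by patches in which $I$ is the whole circle.

Subscripts $1,2$ on $\mathbb R^7$-valued maps denote partial derivatives in surface coordinates $s_1,s_2$.

A *pseudoholomorphic curve* is an immersed surface $u:\Sigma\to S^6$ whose tangent planes $T$ are complex lines. It is a Riemann surface, and $u_2=iu_1$ in a holomorphic coordinate $z=s_1+is_2$. Its normal bundle $N$ is complex of rank two. Where its second fundamental form $h$ is nonzero, let $N_1$ be the span of the values of $h$, and let $N_2$ be the orthogonal complement of $N_1$ in $N$.

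A section $v$ of $N$ satisfies $\langle v_j,u\rangle=-\langle v,u_j\rangle=0$, so we can define
$$\partial v=v_1-iv_2 .$$
By Lemma 1 below, this operator makes the conjugate bundle $\overline N$ holomorphic. The bundle of complex lines in $N$,
$$\mathcal X(\Sigma)=\mathbb P(\overline N),$$
is therefore a holomorphic $\mathbb{CP}^1$-bundle over $\Sigma$. Section 4 checks that this is Lotay's complex structure.

The *tube* of a family of complex lines is the union of their unit circles, parametrised by the corresponding circle bundle. There are three types of model.

* **(a)** The Hopf lift to $S^6\cap n^\perp$ of a holomorphic curve in $\mathbb P(n^\perp)=\mathbb{CP}^2$, where $n$ is a fixed unit vector.
* **(b)** The tube of $N_2$ over a pseudoholomorphic curve with $h\ne0$.
* **(c)** The tube of a holomorphic curve $\Gamma$ in $\mathcal X(\Sigma)$, where $\Sigma$ is a pseudoholomorphic curve that is not totally geodesic.

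**Theorem.** *Let $L\subset S^6$ be a connected Lagrangian.*

1. *$L$ is not linearly full if and only if it is an open part of a single model of type (a).*
2. *If $L$ is linearly full, it is ruled if and only if each point of some open dense $L^*\subset L$ has a neighbourhood that is an open part of a model of type (c). One can take $\Gamma$ to be a section of $\mathcal X(\Sigma)$.*
3. *Every model is immersed on an open dense set, and is a ruled Lagrangian wherever it is immersed. Type (b) is a special case of type (c).*
4. *If $L$ is fibred by great circles, the neighbourhoods in part 2 can be taken to be whole tubes. In part 1, $L$ is then the whole Hopf lift, unless it is a proper open subset of a great 3-sphere.*

Thus $L$ is ruled exactly when it is globally of type (a), or locally of type (b) or (c) on an open dense set. Type (a) characterises the Lagrangians that are not linearly full, and type (c) is the general family. This is the main result of [L], Theorem 7.5 (numbering follows the arXiv version). Part 2 is also [L, Theorem 1.2(a)], without its hypothesis on the second fundamental form.

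## 2. Previous work and what is new

Lagrangian tubes over pseudoholomorphic curves go back to Ejiri [E2]. Dillen and Vrancken [DV] proved part 1 and characterised types (a) and (b) by Chen's equality. Vrancken [V1] treated rulings generated by a unit Killing field.

Fox [F1] identified ruled Lagrangians with CR-holomorphic curves in the Grassmannian of oriented 2-planes, and related these to pseudoholomorphic curves in $S^6$. His proof uses the $G_2$ structure equations and refers one degenerate case to his thesis. In [F2] he described 2-ruled Cayley cones by minimal surfaces and holomorphic line subbundles, again using moving frames.

The only earlier proof of the full theorem that I know is Lotay's. It splits according to the stabiliser of the second fundamental form of $L$.

* For nontrivial stabiliser, it uses the case-by-case classification in [L, §6], which rests on [DV], [Ma], [V2] and other work.
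* For trivial stabiliser, it prolongs the Gauss and Codazzi equations to a system involving thirteen functions. It then checks that an explicit substitution satisfies the $G_2$ structure equations.

The new contribution here is the proof. We write the Lagrangian condition for (1) as the vanishing of a determinant that is quadratic in $\zeta=e^{-it}\sin t$. Its leading coefficient says that $u=a\times b$ is pseudoholomorphic. One column operation then factors the determinant, and the two factors give types (b) and (c).

The map $a\times b$ and the idea of expanding in the ruling parameter are taken from [F1] and [L]. In particular, Lemma 2 is a frame-free form of equations in the proof of [F1, Proposition 7.2]. The facts in Lemma 1 are essentially due to Bryant [B]. All the lemmas are proved below.

Apart from elementary differential geometry and the algebra recalled next, we use two general results.

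* Lagrangians in $S^6$ are minimal [E1, HL], and hence real analytic [Mo].
* A complex-linear Cauchy–Riemann operator on a vector bundle over a Riemann surface defines a holomorphic structure [KM]. The holomorphic subbundles are those that the operator preserves.

## 3. The proof

### Algebra

For each unit vector $u$ there is a complex volume form $\Omega$ on $u^\perp\cong\mathbb C^3$ with
$$\varphi|_{u^\perp}=\operatorname{Re}\Omega .\tag{2}$$
This follows from the standard expression $\varphi=dx_1\wedge\omega_0+\operatorname{Re}(dz_1\wedge dz_2\wedge dz_3)$ on $\mathbb R\oplus\mathbb C^3$, since $G_2$ is transitive on $S^6$.

Let $v,w\in u^\perp$ be nonzero with $w\perp\mathbb Cv$. Then $\langle v\times w,u\rangle=\langle iv,w\rangle=0$, and $\langle v\times w,\cdot\rangle=\operatorname{Re}\Omega(v,w,\cdot)$ on $u^\perp$. Hence
$$u^\perp=\mathbb Cv\oplus\mathbb Cw\oplus\mathbb C(v\times w)\ \text{ orthogonally},\qquad (iv)\times w=-i(v\times w).\tag{3}$$

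For a smooth map $x$ into $S^6$, put $W=\mathbb Rx+\operatorname{im}dx$. Since $d\omega=3\varphi|_{S^6}$,
$$x^*\omega=0\iff \varphi|_W=0\text{ at every point}.\tag{4}$$

### The normal bundle of a pseudoholomorphic curve

**Lemma 1.** *The operator $\partial$ is complex linear and preserves $N$. Where $h\neq0$, the bundles $N_1$ and $N_2$ are complex line bundles, and $\partial$ preserves $N_2$.*

*Proof.* For a section $v$ of $N$ we have $(iv)_j=iv_j+u_j\times v$. By (3) and $u_2=iu_1$,
$$u_1\times v-i(u_2\times v)=0.\tag{5}$$
Therefore $\partial(iv)=i\partial v$.

Differentiating $u_2=u\times u_1$ and $u_1=-u\times u_2$ gives $u_{12}=u\times u_{11}=-u\times u_{22}$. The normal parts $h_{jk}$ of the $u_{jk}$ thus satisfy
$$h_{12}=ih_{11}=-ih_{22}.\tag{6}$$
So $N_1$ and $N_2$ are complex lines where $h\ne0$.

Let $f$ be either $u$ or $u_1$. In both cases $f_2=u\times f_1$. If a section $v$ of $N$ is orthogonal to $f_1$ and $f_2$, then
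$$\langle\partial v,f_2\rangle=\langle v_1,f_2\rangle-\langle v_2,f_1\rangle=-\langle v,f_{21}\rangle+\langle v,f_{12}\rangle=0 .$$
With $f=u$, this applies to $v$ and $iv$ for every section $v$ of $N$, and gives $\partial v\perp\mathbb Cu_2=T$. With $f=u_1$, it applies to $v$ and $iv$ for every section $v$ of $N_2$. It then gives $\partial v\perp\mathbb Cu_{12}$, so $\partial v\in N_2$. ∎

It follows that $\partial(\bar gv)=2\,\overline{g_{\bar z}}\,v+\bar g\,\partial v$ for complex functions $g$. So $v\mapsto\frac12\partial v\otimes d\bar z$ is a Cauchy–Riemann operator on $\overline N$. It is independent of the coordinate, being the $(0,1)$-part of $dv$ for the conjugate complex structure.

A line subbundle $P\subset N$ is therefore a holomorphic section of $\mathcal X(\Sigma)$ exactly when $\partial$ preserves it. In particular, $N_2$ is a holomorphic section.

### The determinant

Let $x$ be any smooth map into $S^6$ of the form (1), not necessarily an immersion. Put $u=a\times b$, and use the complex structure of $u^\perp$. Then $b=ia$ and $x=e^{it}a$. Let $P=\mathbb Ca$.

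**Lemma 2.** *We have $x^*\omega=0$ if and only if, at every point of $D$, both $u_1,u_2\perp P$ and the polynomial*
$$q(\zeta)=\Omega\big(a,\ a_1+\zeta(u_1\times a),\ a_2+\zeta(u_2\times a)\big)$$
*is zero.*

*Proof.* The space $W$ is spanned by $x$, $ix$, $x_1$ and $x_2$. By (4), we must evaluate $\varphi$ on four triples. Since $x\times ix=u$, two of them give
$$\varphi(x,ix,x_j)=\langle u,x_j\rangle=-\langle u_j,x\rangle .$$
These vanish for all $t\in I$ exactly when $u_1,u_2\perp P$.

Assume this. Then $a_j$ and $u_j\times a$ lie in $u^\perp$. Differentiating $x=\cos t\,a+\sin t\,(u\times a)$ gives
$$x_j=e^{it}\big(a_j+\zeta(u_j\times a)\big),\qquad \zeta=e^{-it}\sin t .\tag{7}$$
By (2), the other two triples give
$$\varphi(x,x_1,x_2)-i\varphi(ix,x_1,x_2)=\Omega(x,x_1,x_2)=e^{3it}q(\zeta).$$
As $t$ ranges over $I$, $\zeta$ takes infinitely many values. So this vanishes for all $t$ exactly when $q=0$. ∎

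**Lemma 3.** *Let $u$ be a pseudoholomorphic curve, let $P\subset N$ be a complex line subbundle, and let $x$ be its tube. If $P$ is holomorphic, then $x^*\omega=0$, and $x$ is an immersion except at no more than two points of each circle. Conversely, if $x^*\omega=0$ and $h$ is nowhere zero, then $P$ is holomorphic.*

*Proof.* Take a holomorphic coordinate and a local unit section $a$ of $P$. Then $a\times ia=u$ and $u_1,u_2\perp P$. By Lemma 2, $x^*\omega=0$ is equivalent to $q=0$.

In the determinant $q$, subtract $i$ times the third argument from the second. By (5), the second argument becomes $\partial a$. The vectors $a$, $\partial a$ and $u_2\times a$ all lie in the complex 2-plane $N$. So only the tangential part $a_2^\top$ of the third argument contributes:
$$q(\zeta)=\Omega(a,\partial a,a_2^\top).$$
At each point, therefore,
$$q=0\iff \partial a\in P\quad\text{or}\quad a_2^\top=0.\tag{8}$$

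Suppose that $P$ is holomorphic. Then $q=0$ by (8). Also $x_1\equiv ix_2 \pmod P$ by (5) and (7), so $x$ is an immersion wherever $a_2+\zeta(u_2\times a)\notin P$. Since $u_2\times a\notin P$, this fails for at most one value of $\zeta=(1-e^{-2it})/2i$, hence at no more than two points of the circle.

Conversely, suppose that $q=0$ and $h$ is nowhere zero. Since $\langle a_2,u_k\rangle=-\langle a,h_{2k}\rangle$, equation (6) shows that $a_2^\top=0$ means $P=N_2$. By (8), $P=N_2$ on the open set where $\partial a\notin P$. But $\partial$ preserves $N_2$, so this open set is empty. ∎

### Lagrangians in a hyperplane

**Lemma 4.** *Hopf lifts of holomorphic curves are Lagrangian. Every connected Lagrangian $L\subset S^6\cap n^\perp$ is an open part of one. If $L$ is also fibred by great circles and is not totally geodesic, it is the whole lift.*

*Proof.* Use the complex structure and volume form of $n^\perp$. For a Hopf lift, $W$ is a complex 2-plane, so $\varphi|_W=\operatorname{Re}\Omega|_W=0$.

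Now let $x\in L$. As $L$ is Lagrangian, $v\mapsto x\times v$ exchanges its tangent and normal spaces. Since $n$ is normal, $ix=-x\times n$ is tangent. Thus $\mathbb Cx\subset W$, and (2) and (4) give $\Omega(x,v,w)=0$ for all $v,w\in W$. Hence $W/\mathbb Cx$ is a complex line.

The Hopf projection $L\to\mathbb{CP}^2$ therefore has constant rank two, and its differential has complex image. So each point of $L$ determines a germ of a smooth holomorphic curve. These germs form a connected Riemann surface immersed in $\mathbb{CP}^2$ (it is Hausdorff by the identity theorem), and $L$ is open in its Hopf lift.

For the last claim, note that the cone over $L$ is a complex surface. Its second fundamental form $B$ is thus complex bilinear, and $B(x,\cdot)=0$. So $B$ descends to the complex line $W/\mathbb Cx$. The unit tangent $e$ of a great circle in $L$ satisfies $B(e,e)=0$, which forces $e=\pm ix$ wherever $B\neq0$. Such points are dense by analyticity. The fibres of $L$ are therefore Hopf circles, and $L$ is the whole lift. ∎

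### Proof of the Theorem

**Part 1** follows from Lemma 4.

**Part 3.** Type (a) is covered by Lemma 4, and type (b) is a case of type (c) by Lemma 1. For type (c), we may assume that $\Gamma$ is connected.

If $\Gamma$ lies in a fibre of $\mathcal X(\Sigma)$, its tube is open in the unit sphere of a complex 2-plane. That sphere is Lagrangian by (2). Otherwise $\Gamma$ is locally a holomorphic section away from a discrete set. Lemma 3 applies there, and $x^*\omega=0$ everywhere by continuity. All the models are ruled by construction.

**Part 2.** The "if" direction follows from part 3. Conversely, let $L$ be linearly full and ruled. By analyticity, no nonempty open subset of $L$ lies in a hyperplane. Take a ruled patch and put $u=a\times b$. By Lemma 2, in any coordinates we have $u_1,u_2\perp P$ and $q=0$.

*Step 1: $du$ has rank two on an open dense subset of $D$.* If not, $du$ has constant rank zero or one on some disc. In rank zero, $u$ is constant and an open subset of $L$ lies in $u^\perp$, which is impossible.

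In rank one, choose coordinates with $u=u(s_1)$ and $u_1\ne0$. Then $q=0$ reads
$$\Omega(a,a_1,a_2)=\Omega(a,u_1\times a,a_2)=0 .$$
Since $x$ is an immersion and $x_2=e^{it}a_2$, we have $a_2\notin P$. So $a_1$ and $u_1\times a$ lie in $P\oplus\mathbb Ca_2$. By (7) and (3),
$$W=P\oplus\mathbb Ca_2=P\oplus\mathbb C(u_1\times a)=\{u,\ u_1,\ u\times u_1\}^\perp .$$
Thus $W$ depends only on $s_1$, and the second fundamental form of $L$ is $ds_1^2\otimes\nu$ for a normal field $\nu$. Minimality gives $\nu=0$. So an open subset of $L$ lies in a great 3-sphere, which is again impossible.

*Step 2: where $du$ has rank two, $u$ is pseudoholomorphic and $P\subset N$.* The leading coefficient of $q$ gives
$$\Omega(a,u_1\times a,u_2\times a)=0 .$$
By (3), $v\mapsto v\times a$ is a conjugate-linear bijection of $u^\perp\cap P^\perp$. So $u_1$ and $u_2$ are linearly dependent over $\mathbb C$. The real plane they span is therefore a complex line, and it is orthogonal to $P$.

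*Step 3: conclusion.* If $h$ vanished on a disc, $N$ would be a constant 4-plane there, containing an open subset of $L$. So the open set $D^*\subset D$ where $du$ has rank two and $h\ne0$ is dense. By Lemma 3, $P$ is holomorphic over $D^*$.

For each small disc $\Sigma\subset D^*$, the set $x(\Sigma\times I)$ is thus an open part of the tube of a holomorphic section of $\mathcal X(\Sigma)$. Let $L^*$ be the union of the sets $x(D^*\times I)$ over all patches.

**Part 4.** In the argument just given, use only patches in which $I$ is the whole circle. The claim about Hopf lifts follows from Lemma 4, a great Lagrangian 3-sphere being the lift of a line. ∎

## 4. Comparison with the statements in [L]

Nothing in this section is used in the proof above.

### The complex structure on $\mathcal X(\Sigma)$

Lotay represents a line $P$ by $a=\mathbf f_3+\bar{\mathbf f}_3$, where $(\mathbf f_1,\mathbf f_2,\mathbf f_3)$ is a unitary frame with $\mathbf f_1$ tangent to $\Sigma$. His $(1,0)$-forms are spanned by a $(1,0)$-form $\theta_1$ of $\Sigma$ and the connection form $\kappa_{32}$. In his notation, the $\mathbf f_2$-component of $da$ is $\bar\theta_1-\bar\kappa_{32}$.

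Along a section, $\partial a\in P$ therefore holds exactly when $\kappa_{32}$ has type $(1,0)$. So his complex structure and ours have the same local holomorphic sections. The tangent planes of these sections span every tangent space of $\mathcal X(\Sigma)$, so the two structures agree.

If $m,m'$ is a local frame of $N$ with $\partial m=\partial m'=0$, his "Weierstrass formula" becomes
$$x=e^{it}\,\frac{m+\bar w\,m'}{|m+\bar w\,m'|},\qquad w\text{ meromorphic}.$$

### Two examples

Two of Mashimo's homogeneous Lagrangians [Ma] clarify the scope of the theorem. Identify $\mathbb R^7$ with the harmonic cubics in $X,Y,Z$, so that $SO(3)$ acts irreducibly and preserves $\varphi$. The cubics
$$e_1=\tfrac1{\sqrt{10}}X(2X^2-3Y^2-3Z^2),\qquad e_2=\sqrt6\,XYZ,\qquad e_3=\tfrac{\sqrt6}2X(Y^2-Z^2)$$
are orthonormal. Let $M$ and $M'$ be the orbits of
$$e_2\qquad\text{and}\qquad \tfrac12(X^3-3XY^2)=\tfrac{\sqrt{10}}4e_1-\tfrac{\sqrt6}4e_3 .$$
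The stabilisers are $A_4$ and $S_3$. Neither fixes a nonzero 2-form on $\mathfrak{so}(3)$, so both orbits are Lagrangian. Both are linearly full by irreducibility.

Rotation through $\theta$ about the $X$-axis fixes $e_1$ and turns the plane of $e_2,e_3$ through $2\theta$. Each orbit is thus covered by the circle bundle $SO(3)/\mathbb Z_2\to S^2$. The covering map is injective on each fibre, and hence near each fibre. So every point has a neighbourhood fibred by circles. These have radius $1$ in $M$ and radius $\sqrt6/4$ in $M'$.

*The "if" direction of [L, Theorem 7.5] must be read locally, as we have done.* By the Theorem, $M$ is locally of type (c) on an open dense set. Its second fundamental form, viewed as a cubic on $\mathfrak{so}(3)\cong\mathbb R^3$, is nonzero and $A_4$-invariant, so it is a multiple of $XYZ$. Only the three axes can therefore be tangent to great circles in $M$. The monodromy group $A_4$ permutes them transitively, so the compact manifold $M$ has no global fibration by great circles.

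*The separate statement about small circles needs amendment.* Theorems 1.2(b) and 8.1 of [L] assert that a linearly full Lagrangian fibred by small circles of constant radius is locally one of certain tubes with circles of radius $2/3$. The second fundamental forms of those tubes have stabiliser $SO(2)$, $A_4$ or $\mathbb Z_3$ [L, §6], and none of these groups contains $S_3$. The fibred open subsets of $M'$ are therefore counterexamples. This does not affect the theorem on great circles.

## References

[B] R. L. Bryant, *Submanifolds and special structures on the octonians*, J. Differential Geom. 17 (1982), 185–232.

[DV] F. Dillen and L. Vrancken, *Totally real submanifolds in $S^6(1)$ satisfying Chen's equality*, Trans. Amer. Math. Soc. 348 (1996), 1633–1646.

[E1] N. Ejiri, *Totally real submanifolds in a 6-sphere*, Proc. Amer. Math. Soc. 83 (1981), 759–763.

[E2] N. Ejiri, *Equivariant minimal immersions of $S^2$ into $S^{2m}(1)$*, Trans. Amer. Math. Soc. 297 (1986), 105–124.

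[F1] D. Fox, *Coassociative cones that are ruled by 2-planes*, arXiv:math/0511458.

[F2] D. Fox, *Cayley cones ruled by 2-planes: desingularization and implications of the twistor fibration*, arXiv:0709.3115.

[HL] R. Harvey and H. B. Lawson, *Calibrated geometries*, Acta Math. 148 (1982), 47–157.

[KM] J.-L. Koszul and B. Malgrange, *Sur certaines structures fibrées complexes*, Arch. Math. 9 (1958), 102–109.

[L] J. D. Lotay, *Ruled Lagrangian submanifolds of the 6-sphere*, Trans. Amer. Math. Soc. 363 (2011), 2305–2339; arXiv:0807.2084.

[Ma] K. Mashimo, *Homogeneous totally real submanifolds of $S^6$*, Tsukuba J. Math. 9 (1985), 185–202.

[Mo] C. B. Morrey, *On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I*, Amer. J. Math. 80 (1958), 198–218.

[V1] L. Vrancken, *Killing vector fields and Lagrangian submanifolds of the nearly Kaehler $S^6$*, J. Math. Pures Appl. 77 (1998), 631–645.

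[V2] L. Vrancken, *Special Lagrangian submanifolds of the nearly Kaehler 6-sphere*, Glasgow Math. J. 45 (2003), 415–426.
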